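\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Logarithmic Sobolev inequalities without weak dependence]
{Logarithmic Sobolev inequalities on product spaces without weak dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logarithmic Sobolev inequality, optimal transportation, Markov process}

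\begin{abstract}
Blower and Bolley proved a logarithmic Sobolev inequality for the joint law of $n$ dependent random vectors, with a constant independent of $n$ when the dependence is weak. This paper replaces weak dependence by conditions that are necessary and sufficient. For a Markov process, it suffices to check a defective inequality for one finite sample size, and the size of the defect is irrelevant. Under a growth condition on the Hessian, the criterion becomes a pointwise inequality at infinity for the joint density. The quadratic transportation inequality holds uniformly in $n$ and in the starting point if and only if the variances of the process are bounded. For non-Markovian processes we obtain a finite-size criterion and the best constant in the Blower--Bolley theorem. There are applications to nonlinear autoregressive processes.
\end{abstract}

\maketitle

\section{Introduction}

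Let $\cC$ be the class of bounded $C^1$ functions on $\R^d$ with bounded gradient, and let $\cC_+$ consist of those with positive infimum. For a probability measure $\mu$, put $\Ent_\mu f=\int f\log (f/\int f\,d\mu)\,d\mu$. We say that $\mu$ satisfies the {\sl defective logarithmic Sobolev inequality} $LSI(\alpha,D)$ if
$$
\Ent_\mu f\leq \frac1{2\alpha}\int\frac{|\nabla f|^2}{f}\,d\mu+D\int f\,d\mu\qquad(f\in\cC_+).
$$
The {\sl logarithmic Sobolev inequality} $LSI(\alpha)$ is the case $D=0$. By approximation one may equally take $f=g^2$, with $g\in\cC$ or with $g$ smooth and compactly supported. All product spaces carry the Euclidean norm $|\cdot|$.

Consider a homogeneous Markov process $(\xi_j)$ in $\R^m$ with transition measure
$$
p_x(dy)=e^{-u(x,y)}\,dy,\qquad u\in C^1(\R^{2m}).
$$
We write $P^{(n)}$ for the law of $\xi^{(n)}=(\xi_1,\dots,\xi_n)$. When the process starts from $\xi_0=x$, this law is denoted by $P_x^{(n)}$, the law of $\xi_n$ by $p^n_x$, and expectation by $\E_x$. The standing hypotheses are that, for some $\alpha,\kappa>0$:

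\smallskip
(i) $p_x$ satisfies $LSI(\alpha)$ for all $x\in\R^m$;

(ii) $\displaystyle \Lambda(s):=\sup_x\int\exp\Bigl\langle s,\frac{\partial u}{\partial x}(x,y)\Bigr\rangle\,p_x(dy)\leq e^{\kappa|s|^2/2}$ for all $s\in\R^m$.
\smallskip

\noindent These are the hypotheses of Blower and Bolley \cite[Corollary 6.1]{BB}. Given (i), a bound $\|\partial^2u/\partial x\partial y\|\leq L$ implies (ii) with $\kappa=L^2/\alpha$ \cite[Proposition 5.2]{BB}. Their theorem gives $P^{(n)}$ a logarithmic Sobolev constant independent of $n$ when $\kappa<\alpha$. When $\kappa\geq\alpha$, their constant tends to zero.

We impose no relation between $\kappa$ and $\alpha$, and introduce instead
\begin{gather*}
\kappa_\infty=\limsup_{|s|\to\infty}\frac{2\log\Lambda(s)}{|s|^2},\\
a_N=\sup\bigl\{a>0:\ \text{for some }D<\infty,\text{ every }P_x^{(N)}\text{ satisfies }LSI(a,D)\bigr\}.
\end{gather*}
Thus $\kappa_\infty\leq\kappa$ and $a_1\geq\alpha$. The following is our main result.

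\begin{theorem}\label{main}
Suppose that (i) and (ii) hold. Then the following are equivalent:

(a) there exists $\beta>0$ such that $P^{(n)}$ satisfies $LSI(\beta)$ for all $n$, whenever $P^{(1)}$ satisfies $LSI(\alpha)$;

(b) $\inf_N a_N>0$;

(c) $Na_N>\kappa_\infty$ for some $N\geq1$.

\noindent Suppose in addition that

(iii) $u$ is $C^2$, and for each $\varepsilon>0$ there exists $C_\varepsilon$ such that $\|\Hess u\|\leq\varepsilon u+C_\varepsilon$.

\noindent Let $U_N=\sum_{k=1}^Nu(x_{k-1},x_k)$, and let $\nabla$ act on $x_1,\dots,x_N$. Then
\begin{equation}\label{PL}
a_N=\lim_{r\to\infty}\ \inf\Bigl\{\frac{|\nabla U_N|^2}{2U_N}(x_0,\dots,x_N):\ U_N(x_0,\dots,x_N)\geq r\Bigr\}.
\end{equation}
\end{theorem}

The case $N=1$ already shows that the condition $\kappa<\alpha$ is needed only as $|s|\to\infty$. Under (iii), property (a) holds exactly when $U_N\leq C|\nabla U_N|^2+D_N$ for all $N$, with a single $C$ and arbitrary constants $D_N$. We deduce that (a) survives perturbations of $u$ by functions in $\cC$ of any size (Corollary \ref{pert}). It also holds for autoregressive processes that are stable and linear at infinity, whatever their behaviour on a compact set (Proposition \ref{AR}).

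Most other criteria for a constant independent of $n$ concern the law of each variable given all the others. Otto and Reznikoff \cite{OR} and Marton \cite{Ma13} require uniform logarithmic Sobolev inequalities for these laws, together with weak interaction. On the one-dimensional lattice, Zegarlinski \cite{Ze} and Menz and Nittka \cite{MN} allow strong interaction, for perturbed convex single-site potentials with a diagonally dominant quadratic coupling; see also \cite{Me}. Under Theorem \ref{main}, the two-sided conditional laws need not satisfy even a uniform Poincar\'e inequality (Remark \ref{two}). The quotient in \eqref{PL} is that of the Polyak--{\L}ojasiewicz inequality. Chewi and Stromme \cite{CS} related this inequality to logarithmic Sobolev constants in the low temperature limit, and Monmarch\'e \cite{Mo3} did so for mean-field systems. Here the temperature is fixed, and the inequality matters only at infinite energy.

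\medskip

Let $W_1$ and $W_2$ be the Wasserstein distances. Let $\Ent(\nu\mid\mu)=\Ent_\mu(d\nu/d\mu)$ be the {\sl relative entropy}, taken to be infinite if there is no density. The {\sl transportation inequality} $T_2(\alpha)$ for $\mu$ states that $W_2(\nu,\mu)^2\leq(2/\alpha)\Ent(\nu\mid\mu)$ for all $\nu$. By \cite{OV}, it follows from $LSI(\alpha)$ and it implies the {\sl Poincar\'e inequality} $\Var_\mu g\leq\alpha^{-1}\int|\nabla g|^2d\mu$.

\begin{theorem}\label{T2}
Suppose that (i) and (ii) hold. Then the following are equivalent:

(a) $\sup_{n,x}\E_x|\xi_n-\E_x\xi_n|^2<\infty$;

(b) there exist $N\geq1$, $0\leq\theta<1$ and $b>0$ such that $W_1(p^N_x,p^N_y)\leq\theta|x-y|+b$ for all $x,y$;

(c) there exist $C$ and $0<\lambda<1$ such that $W_2(p^n_x,p^n_y)\leq C\lambda^n|x-y|$ for all $n,x,y$;

(d) there exists $\beta>0$ such that $P_x^{(n)}$ satisfies $T_2(\beta)$ for all $n$ and $x$.
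\end{theorem}

Marton's coupling method, as developed in \cite{DGW,BB}, gives (d) on general Polish spaces when the transition measures satisfy $T_2$ and contract $W_2$ in one step. Without a global contraction, exponential decay in $W_1$ is known for large classes of processes \cite{EM}. For diffusions, Monmarch\'e obtained (c) at high temperature \cite{Mo1}, or under a sign condition on a Feynman--Kac eigenvalue \cite{Mo2}. Example \ref{diff} removes these restrictions in the elliptic case. Example \ref{sin} shows that the conditions of Theorem \ref{T2} are strictly weaker than those of Theorem \ref{main}. The constants in both theorems may depend on $m$, and we do not try to optimize them.

\medskip

Section \ref{s2} treats processes that need not be Markovian. There we find the best constant in the main theorem of \cite{BB}, and a necessary and sufficient condition in terms of non-defective inequalities. Sections \ref{s3} and \ref{s4} contain the estimates that remove the defect; these use the Markov property. Theorems \ref{main} and \ref{T2} are proved in sections \ref{s5} and \ref{s6}, and section \ref{s7} gives examples.

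\section{Logarithmic Sobolev inequalities for dependent processes}\label{s2}

In this section $(\xi_j)_{j\geq1}$ is a process in $\R^m$ with initial law $p_1$ and conditional laws
$$p_j(dx_j\mid x^{(j-1)})=e^{-u_j(x^{(j)})}dx_j\qquad(j\geq2),$$
where $u_j$ is $C^1$ and $x^{(j)}=(x_1,\dots,x_j)$. We write $\partial_k$ for the gradient in $x_k$. Let $\alpha_N$ be the largest constant such that, for all $k\geq0$ and $x^{(k)}$, the law of $(\xi_{k+1},\dots,\xi_{k+N})$ given $\xi^{(k)}=x^{(k)}$ satisfies $LSI(\alpha_N)$. Marginals inherit this inequality, so $\alpha_N$ decreases to a limit $\alpha_\infty\geq0$.

\begin{theorem}\label{gen}
Suppose that there exist $\alpha>0$ and $\kappa_{j,k}\geq0$ such that, for all $j$ and $x^{(j-1)}$:

(i) $p_j(\cdot\mid x^{(j-1)})$ satisfies $LSI(\alpha)$;

(ii) $\int\exp\langle s,\partial_ku_j\rangle\,p_j(dx_j\mid x^{(j-1)})\leq\exp(\kappa_{j,k}|s|^2/2)$ for $k<j$ and $s\in\R^m$.

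\noindent Let $K_n$ be the strictly lower triangular $n\times n$ matrix with entries $\sqrt{\kappa_{j,k}}$. Then $P^{(n)}$ satisfies the logarithmic Sobolev inequality with constant
\begin{equation}\label{best}
\bigl\|(\sqrt\alpha\,\mathrm{Id}-K_n)^{-1}\bigr\|^{-2}.
\end{equation}
This is the best possible constant for every choice of $m$, $n$, $\alpha$ and $(\kappa_{j,k})$.

Suppose in addition that

(iii) $\kappa_{j,k}\leq\rho_{j-k}$, where $\sum_\ell\sqrt{\rho_\ell}<\infty$.

\noindent Put $t_i=\sum_{\ell\geq i}\sqrt{\rho_\ell}$ and $R_N=N^{-1}\sum_{i=1}^Nt_i^2$. Then
\begin{equation}\label{fs}
\sqrt{\alpha_\infty}\geq\sqrt{\alpha_N}-\sqrt{R_N}\qquad(N\geq1).
\end{equation}
In particular, $\alpha_\infty>0$ if and only if $\alpha_N>R_N$ for some $N$.
\end{theorem}

The case $N=1$ of \eqref{fs} is the dimension-free bound of \cite[Theorem 5.1]{BB}. The decomposition of entropy used below also comes from that paper. Formula \eqref{best} is a triangular counterpart of the matrix criterion in \cite{OR}, while \eqref{fs} is in the spirit of the finite-size conditions for spin systems; compare \cite{SZ}.

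\begin{lemma}\label{elem}
Let $\varphi$ be a probability density with respect to $\mu$, with $H=\Ent_\mu\varphi<\infty$.

(a) If $\int e^{\langle s,\sigma\rangle}d\mu\leq e^{\kappa|s|^2/2+b}$ for all $s$, then $|\int\sigma\varphi\,d\mu|^2\leq2\kappa(H+b)$.

(b) If $M>e$, then
$$\int(\varphi\wedge M-1)^2d\mu\leq2MH,\qquad\int_{\{\varphi>M\}}\varphi\,d\mu\leq\frac H{\log M-1}.$$
\end{lemma}

\begin{proof}
For (a), take $g=\langle s,\sigma\rangle$ in the entropy inequality $\int g\varphi\,d\mu\leq H+\log\int e^gd\mu$, and optimize over $s$. For (b), write $H=\int\Phi(\varphi)\,d\mu$ with $\Phi(t)=t\log t-t+1\geq0$. We have $\Phi(t)\geq(t-1)^2/(2M)$ on $[0,M]$. On $[M,\infty)$, the function $\Phi$ increases and is at least $t(\log M-1)$.
\end{proof}

The following notation is used throughout the paper. Given $f\in\cC_+$ on $\R^{mn}$, let $f_k(x^{(k)})=\E[f\mid\xi^{(k)}=x^{(k)}]$, so that $f_0=\E f$ and $f_k=f$ for $k\geq n$. Put
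$$
h_k=\E\Bigl[f_k\log\frac{f_k}{f_{k-1}}\Bigr],\qquad
e_{j,k}=\E\frac{|\partial_jf_k|^2}{f_k},\qquad
I_j=\E\frac{|\partial_jf|^2}{f}.
$$
Then $\Ent f=\sum_kh_k$, and we write $I(f)=\sum_jI_j$. Both $h_k$ and $I_k$ vanish for $k>n$.

By Scheff\'e's lemma and the uniform integrability provided by (ii), the functions $e^{-u_k}$ and $e^{-u_k}\partial_ju_k$ ($j<k$) depend continuously on $x^{(k-1)}$ as elements of $L^1(dx_k)$. Hence each $f_k$ belongs to $\cC_+$, and
\begin{equation}\label{der}
\partial_jf_{k-1}=\int\partial_jf_k\,dp_k-\int f_k\,\partial_ju_k\,dp_k\qquad(j<k).
\end{equation}
Apply the Cauchy--Schwarz inequality to the first integral and Lemma \ref{elem}(a) to the second. This gives
$$
\frac{|\partial_jf_{k-1}|}{\sqrt{f_{k-1}}}\leq\Bigl(\int\frac{|\partial_jf_k|^2}{f_k}\,dp_k\Bigr)^{1/2}+\bigl(2\kappa_{k,j}\Ent_{p_k}f_k\bigr)^{1/2}.
$$
Taking $L^2$ norms and iterating, we obtain
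\begin{equation}\label{ejk}
\sqrt{e_{j,k}}\leq\sqrt{I_j}+\sum_{l>k}\sqrt{2\kappa_{l,j}h_l}\qquad(j\leq k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $\eta_j=\sqrt{2h_j}$, so that $|\eta|^2=2\Ent f$. By (i), $\alpha\eta_j^2\leq e_{j,j}$. Hence \eqref{ejk} gives $(\sqrt\alpha\,\mathrm{Id}-K_n^T)\eta\leq(\sqrt{I_j})_{j}$ in each coordinate. The inverse of this matrix is a finite Neumann series with nonnegative entries. Therefore $|\eta|\leq\|(\sqrt\alpha\,\mathrm{Id}-K_n)^{-1}\|\sqrt{I(f)}$, which proves the first assertion.

To see that \eqref{best} is attained, let $Z_j$ be independent standard Gaussian vectors, and define $\sqrt\alpha\,\xi_j=\sum_{k<j}\sqrt{\kappa_{j,k}}\,\xi_k+Z_j$. Then (i) holds, and so does (ii) because $\partial_ku_j=-\sqrt{\kappa_{j,k}}Z_j$. The logarithmic Sobolev constant of the Gaussian vector $\xi^{(n)}=(\sqrt\alpha\,\mathrm{Id}-K_n)^{-1}Z^{(n)}$ is the reciprocal of the norm of its covariance, which is \eqref{best}.

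Now assume (iii). For $-N<k<n$, let $B_k=\{k+1,\dots,k+N\}\cap\{1,\dots,n\}$, with largest element $b_k$. We condition on the variables before $B_k$ and apply $LSI(\alpha_N)$ to $f_{b_k}$, obtaining
$$\alpha_N\sum_{j\in B_k}\eta_j^2\leq\sum_{j\in B_k}e_{j,b_k}.$$
When $j=k+N+1-i$, \eqref{ejk} bounds $\sqrt{e_{j,b_k}}$ by $\sqrt{I_j}+\sum_{\ell\geq i}\sqrt{\rho_\ell}\,\eta_{j+\ell}$. As $k$ varies, each pair $(i,j)$ with $1\leq i\leq N$ and $1\leq j\leq n$ occurs exactly once. Summing over $k$ and using Minkowski's inequality twice, we find
$$
N\alpha_N|\eta|^2\leq\sum_{i=1}^N\bigl(\sqrt{I(f)}+t_i|\eta|\bigr)^2\leq N\bigl(\sqrt{I(f)}+\sqrt{R_N}\,|\eta|\bigr)^2.
$$
The same argument applies to the process conditioned on any initial segment, so \eqref{fs} holds. The last assertion follows since $R_N\to0$ and $\alpha_N\geq\alpha_\infty$.
\end{proof}

\section{Contraction of the transition measures}\label{s3}

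From now on the process is Markovian, and (i), (ii), (iii) refer to section 1. Unless stated otherwise, it starts from a point $x$, and all expectations and norms are taken under $\E_x$. Constants never depend on $x$. By Theorem \ref{gen}, every $P^{(n)}_x$ satisfies $LSI(\alpha_n)$ with $\alpha_n>0$. Inequality \eqref{ejk} reduces to
\begin{equation}\label{mark}
e_{j,k}\leq I_j\quad(j<k),\qquad e_{k,k}\leq2I_k+4\kappa h_{k+1}.
\end{equation}

Write $\sigma=\partial u/\partial x$ and $p^ng(x)=\int g\,dp_x^n$. By (ii), $\sigma(x,\cdot)$ has mean zero and covariance at most $\kappa\,\mathrm{Id}$ under $p_x$. So for bounded Borel $g$,
\begin{equation}\label{rev}
\nabla pg(x)=-\int g\,\sigma(x,\cdot)\,dp_x,\qquad|\nabla pg(x)|^2\leq\kappa\Var_{p_x}g.
\end{equation}
Let $\ell_n=\sup_{x\neq y}W_1(p_x^n,p_y^n)/|x-y|$. By Kantorovich--Rubinstein duality, this is the supremum of the Lipschitz seminorms of $p^ng$ over bounded $1$-Lipschitz $g$. Thus $\ell_{n+k}\leq\ell_n\ell_k$, and $\ell_1\leq\sqrt{\kappa/\alpha}$ by \eqref{rev}.

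Hypothesis (ii) also gives $\int\exp(\sigma_i^2/4\kappa)\,dp_x\leq\sqrt2$ for each coordinate $\sigma_i$. By the entropy inequality, every probability measure $q$ therefore satisfies
\begin{equation}\label{sq}
\int|\sigma(x,\cdot)|^2dq\leq4\kappa m\bigl(\Ent(q\mid p_x)+1\bigr).
\end{equation}
Moreover $\omega(M)=\sup_x\|\sigma\mathbf 1_{\{|\sigma|>M\}}\|_{L^2(p_x)}$ tends to $0$ as $M\to\infty$, and every random variable $Y$ satisfies
\begin{equation}\label{split}
\bigl|\E_x[\sigma(x,\xi_1)Y]\bigr|\leq M\|Y\|_1+\omega(M)\|Y\|_2.
\end{equation}

The next lemma is a form of Wang's Harnack inequality; see \cite{Wa}.

\begin{lemma}\label{har}
For every probability measure $q$ and all $x,y\in\R^m$,
$$\sqrt{2\Ent(q\mid p_y)}\leq\sqrt{2\Ent(q\mid p_x)}+\sqrt\kappa\,|x-y|.$$
\end{lemma}

\begin{proof}
We may assume that $\Ent(q\mid p_x)<\infty$. If $q$ has compact support, then
$$H(y):=\Ent(q\mid p_y)=H(x)+\int\bigl(u(y,z)-u(x,z)\bigr)\,q(dz)$$
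is positive and $C^1$. Lemma \ref{elem}(a) gives $|\nabla H|^2\leq2\kappa H$, so $\sqrt{2H}$ is $\sqrt\kappa$-Lipschitz. In general, condition $q$ on increasing balls. The entropies relative to $p_x$ converge, and lower semicontinuity applies to those relative to $p_y$.
\end{proof}

In particular, $\Ent(p_x\mid p_y)\leq\kappa|x-y|^2/2$. The measure $\mu\wedge\nu$ always has mass at least $\frac12e^{-\Ent(\mu\mid\nu)}$ \cite[Lemma 2.6]{Ts}. Hence
\begin{equation}\label{over}
(p_x\wedge p_y)(\R^m)\geq c(R):=\tfrac12e^{-\kappa R^2/2}\qquad(|x-y|\leq R).
\end{equation}

\begin{proposition}\label{W1}
Suppose that (a) or (b) of Theorem \ref{T2} holds. Then there exist $C$ and $0<\lambda<1$ such that
\begin{equation}\label{mix}
\ell_n\leq C\lambda^n\qquad(n\geq0).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to find one $n$ with $\ell_n<1$.

Assume (b). We adapt the argument of Hairer and Mattingly \cite{HM}. Put $R=2b/(1-\theta)$ and $K=2b/c(R)$. Let $\mathcal G$ be the set of bounded Borel $g$ such that $|g(x)-g(y)|\leq|x-y|+K$ for all $x,y$. Such a $g$ is the sum of the $1$-Lipschitz function $\inf_y\{g(y)+|\cdot-y|\}$ and a function with values in $[0,K]$. Hence, with $r=|x-y|$,
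$$
|p^Ng(x)-p^Ng(y)|\leq\theta r+b+K(1-c(r))\leq
\begin{cases}\theta r+K-b&\text{if }r\leq R,\\ \frac12(1+\theta)r+K&\text{if }r\geq R.\end{cases}
$$
Both bounds are at most $\gamma(r+K)$ for some $\gamma<1$ independent of $r$, so $p^N\mathcal G\subset\gamma\mathcal G$. By \eqref{rev}, $pg$ is $(\ell_1+\sqrt\kappa K)$-Lipschitz for $g\in\mathcal G$. Therefore $\ell_{kN+1}\leq\gamma^k(\ell_1+\sqrt\kappa K)$, which tends to $0$.

Assume (a), and let $V$ be the supremum there. Take a bounded $1$-Lipschitz $g$, and put $g_k=p^{n-k}g$ and $v_k(z)=\Var_{p_z}g_{k+1}$. For $k<n$ we have $v_k(z)\leq\Var_{p_z^{n-k}}g\leq V$, so $g_k$ is $\sqrt{\kappa V}$-Lipschitz. Since $\sum_{k<n}\E_xv_k(\xi_k)=\Var g(\xi_n)\leq V$, there is some $1\leq k<n$ with $\E_xv_k(\xi_k)\leq V/(n-1)$. Integration against $p_z\wedge p_{z'}$ shows that
$$c(R)\,|g_k(z)-g_k(z')|^2\leq2v_k(z)+2v_k(z')\qquad(|z-z'|\leq R).$$
We apply this to two independent copies of $\xi_k$, and use the Lipschitz bound when they are more than $R$ apart. The centred variable $Y=g_k(\xi_k)-g_0(x)$ then satisfies
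$$
\|Y\|_1\leq\Bigl(\frac{4V}{(n-1)c(R)}\Bigr)^{1/2}+\frac{2V\sqrt{\kappa V}}R,\qquad\|Y\|_2\leq\sqrt V.
$$
Now $\nabla g_0(x)=-\E_x[\sigma(x,\xi_1)Y]$. Choosing $M$, then $R$, then $n$ large in \eqref{split}, we obtain $\ell_n\leq1/2$.
\end{proof}

\section{A total variation inequality for Markov processes}\label{s4}

With $f$ and $f_k$ as in section \ref{s2}, let
$$
\tau_k=\E_x\biggl[\frac1{f_{k-1}}\Bigl(\int|f_k-f_{k-1}|\,dp_{\xi_{k-1}}\Bigr)^2\biggr],\qquad\tau(f)=\sum_{k=1}^n\tau_k.
$$
Thus $\tau(f)$ is obtained from $\Ent f=\sum h_k$ on replacing each conditional entropy by a squared total variation distance. Note that $\tau_k\leq4\E_xf$, and that $\tau_k=0$ for $k>n$.

\begin{proposition}\label{TV}
Suppose that \eqref{mix} holds. Then for each $\varepsilon>0$ there exists $C_\varepsilon$ such that, for all $n$, all $x$ and all $f\in\cC_+$ on $\R^{mn}$,
$$\tau(f)\leq C_\varepsilon I(f)+\varepsilon\Ent f.$$
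\end{proposition}

The proof rests on two lemmas about a block of $N$ variables. The first approximates a function of the block by a function of its last variable. The second shows that a function of the last variable has little influence on the first. For $F$ on $\R^{mN}$, let $\nabla'F$ be the gradient in the first $N-1$ variables, and put $I'(F)=\E_x[|\nabla'F|^2/F]$.

\begin{lemma}\label{bridge}
For $N\geq2$ and $\varepsilon>0$ there exists $C$ such that every $F\in\cC_+$ with $\E_xF=1$ satisfies
$$\bigl\|F-\E_x[F\mid\xi_N]\bigr\|_1\leq C\sqrt{I'(F)}+\varepsilon\sqrt{\Ent F}.$$
\end{lemma}

\begin{proof}
We first show that for each $\delta>0$ there exists $C$ such that
\begin{equation}\label{weak}
\bigl\|G-\E_x[G\mid\xi_N]\bigr\|_1\leq C\|\nabla'G\|_2+\delta\sqrt{\Var G}
\end{equation}
for all bounded Lipschitz $G$. This is a weak Poincar\'e inequality for the bridges, similar to those of \cite{RW}.

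Let $\mu=P_x^{(N-1)}$ and $\pi=p_x^N$. Let $r(y,z)$ be the density of $P_x^{(N)}$ with respect to $\mu\otimes\pi$. For almost every $z$ it is positive and $C^1$ in $y$, with $|\nabla_y\log r|=|\sigma(y_{N-1},z)|$. Since $\pi=\int p_{y'_{N-1}}\,\mu(dy')$, convexity, Lemma \ref{har} and the Poincar\'e inequality for $\mu$ give
$$
\iint r\log r\,d\mu\,d\pi\leq\iint\Ent(p_{y_{N-1}}\mid p_{y'_{N-1}})\,\mu(dy)\mu(dy')\leq\frac{\kappa m}{\alpha_{N-1}}.
$$
Likewise, \eqref{sq} gives
$$\iint|\nabla_y\log r|^2d\mu\,d\pi\leq4\kappa m\Bigl(\frac{\kappa m}{\alpha_{N-1}}+1\Bigr).$$
Let $J$ be the larger of these two bounds.

We may assume that $\E_xG=0$ and $\Var G=1$. Let $\tilde G$ be the truncation of $G$ at $\pm K$, so that $\|G-\tilde G\|_1\leq1/K$. For $T>0$ put
$$\chi=\min\{1,(2+T^{-1}\log r)_+\},\qquad \gamma(z)=\int\chi\tilde G(y,z)\,\mu(dy).$$
Then $|\gamma|\leq K$ and $\chi^2\leq e^{2T}r$. We apply the Poincar\'e inequality for $\mu$ at each fixed $z$ and integrate, obtaining
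$$
\iint(\chi\tilde G-\gamma)^2d\mu\,d\pi\leq\frac2{\alpha_{N-1}}\Bigl(e^{2T}\|\nabla'G\|_2^2+\frac{K^2J}{T^2}\Bigr).
$$
Let $B>e$. On the set $\{e^{-T}\leq r\leq B\}$ we have $\chi=1$. By Lemma \ref{elem}(b), the complement of this set has $P_x^{(N)}$-measure at most $e^{-T}+J/(\log B-1)$. Hence
$$
\|G-\gamma(\xi_N)\|_1\leq\frac1K+2K\Bigl(e^{-T}+\frac J{\log B-1}\Bigr)+\Bigl(\frac{2B}{\alpha_{N-1}}\Bigr)^{1/2}\Bigl(e^T\|\nabla'G\|_2+\frac{K\sqrt J}T\Bigr).
$$
The left side of \eqref{weak} is at most twice this. Choosing $K$, then $B$, then $T$ large proves \eqref{weak}.

Now take $G=F\wedge M$ and write $H=\Ent F$. Then $\|\nabla'G\|_2^2\leq MI'(F)$. By Lemma \ref{elem}(b), $\Var G\leq2MH$ and $\|F-G\|_1\leq\min\{1,H/(\log M-1)\}$. Therefore
$$
\bigl\|F-\E_x[F\mid\xi_N]\bigr\|_1\leq2\Bigl(\frac H{\log M-1}\Bigr)^{1/2}+C\sqrt{MI'(F)}+\delta\sqrt{2MH}.
$$
It remains to choose $M$ large and then $\delta$ small.
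\end{proof}

\begin{lemma}\label{endp}
Suppose that \eqref{mix} holds. Then there exists $C$ such that
$$\bigl\|\E_x[G(\xi_{2n})\mid\xi_1]-1\bigr\|_1\leq Cn^{-3/4}\sqrt{\Ent G(\xi_{2n})}$$
for all $n\geq2$ and all bounded Borel $G$ with $\inf G>0$ and $\E_xG(\xi_{2n})=1$.
\end{lemma}

Any exponent larger than $1/2$ would serve our purpose in place of $3/4$.

\begin{proof}
Put $\varphi_k=p^{2n-k}G$, and let $Q$ have density $G(\xi_{2n})$ with respect to $P_x^{(2n)}$. Under $Q$, the transition from $\xi_k=z$ has law $q_{k,z}=\varphi_{k+1}p_z/\varphi_k(z)$. Let
$$h_{k+1}=\E_Q\Ent(q_{k,\xi_k}\mid p_{\xi_k}),\qquad H_k=h_1+\dots+h_k=\E_Q\log\varphi_k(\xi_k).$$
Then $H:=H_{2n}$ is the entropy in the statement. We claim that
\begin{equation}\label{half}
H_n\leq C(1+H/n).
\end{equation}

Let $q=q_{k,z}$. For any $z'$, the entropy inequality and Lemma \ref{har} give
\begin{align*}
\log\varphi_k(z)+\Ent(q\mid p_z)=\int\log\varphi_{k+1}\,dq&\leq\log\varphi_k(z')+\Ent(q\mid p_{z'})\\
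&\leq\log\varphi_k(z')+2\Ent(q\mid p_z)+\kappa|z-z'|^2.
\end{align*}
We integrate $z$ against the $Q$-law of $\xi_k$, and $z'$ against $p_x^k$. By Jensen's inequality, $\int\log\varphi_k\,dp_x^k\leq0$. With $\bar\xi_k=\E_x\xi_k$, we obtain
\begin{equation}\label{Hk}
H_k\leq h_{k+1}+\kappa\bigl(\E_Q|\xi_k-\bar\xi_k|^2+\E_x|\xi_k-\bar\xi_k|^2\bigr)\qquad(1\leq k<2n).
\end{equation}

The map $M_i(z)=\E_z\xi_i$ is $\ell_i$-Lipschitz, and
$$\xi_k-\bar\xi_k=\sum_{j=1}^k\int\bigl(M_{k-j}(\xi_j)-M_{k-j}(y)\bigr)\,p_{\xi_{j-1}}(dy).$$
The transportation and Poincar\'e inequalities for $p_z$ show that, for every $q$,
$$\iint|w-y|^2q(dw)\,p_z(dy)\leq2W_2(q,p_z)^2+\frac{4m}\alpha\leq\frac4\alpha\bigl(\Ent(q\mid p_z)+m\bigr).$$
By the Cauchy--Schwarz inequality and \eqref{mix}, it follows that
$$\E_Q|\xi_k-\bar\xi_k|^2\leq C\sum_{j=1}^k\lambda^{k-j}(h_j+m).$$
The case $G=1$ bounds $\E_x|\xi_k-\bar\xi_k|^2$ by a constant. We now sum \eqref{Hk} over $n\leq k<2n$, where $H_k\geq H_n$. This gives $nH_n\leq C(n+H)$, which is \eqref{half}.

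Next let $\zeta=\sgn(\varphi_1(\xi_1)-1)$ and $\psi(\xi_n)=\E_x[\zeta-\E_x\zeta\mid\xi_n]$, so that $|\psi|\leq2$. By \eqref{rev}, the function $p^{n-1}\sgn\psi$ is $\sqrt\kappa\,\ell_{n-2}$-Lipschitz. The Poincar\'e inequality for $p_x$ then gives
$$\tfrac12\|\psi(\xi_n)\|_2^2\leq\|\psi(\xi_n)\|_1=\Cov\bigl(\zeta,(p^{n-1}\sgn\psi)(\xi_1)\bigr)\leq C\lambda^n.$$
We apply Lemma \ref{elem}(b) to $\varphi_n$ with $M=e\lambda^{-n/2}$, and find
\begin{align*}
\|\varphi_1(\xi_1)-1\|_1=\E_x\bigl[\psi(\xi_n)(\varphi_n(\xi_n)-1)\bigr]
&\leq\|\psi(\xi_n)\|_2\sqrt{2MH_n}+\frac{2H_n}{\log M-1}\\
&\leq C\lambda^{n/4}\sqrt H+CH_n/n.
\end{align*}
If $H\leq n^{3/2}$, then \eqref{half} gives $H_n\leq C\sqrt n$. So $H_n\leq\sqrt{H_nH}\leq Cn^{1/4}\sqrt H$, and the lemma follows. If $H>n^{3/2}$, the trivial bound $\|\varphi_1(\xi_1)-1\|_1\leq2$ is enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TV}]
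Let $N\geq4$ be even, and let $F\in\cC_+$ on $\R^{mN}$ have mean $1$. Put $G(\xi_N)=\E_x[F\mid\xi_N]$. Then $\Ent G(\xi_N)\leq\Ent F$ by Jensen's inequality, and
$$\|\E_x[F\mid\xi_1]-1\|_1\leq\|F-G(\xi_N)\|_1+\|\E_x[G(\xi_N)\mid\xi_1]-1\|_1.$$
We use Lemma \ref{bridge} with $\varepsilon=N^{-3/4}$, and Lemma \ref{endp}. By homogeneity, every $F\in\cC_+$ satisfies
\begin{equation}\label{loc}
\frac{\|\E_x[F\mid\xi_1]-\E_xF\|_1^2}{\E_xF}\leq C_NI'(F)+C_0N^{-3/2}\Ent F,
\end{equation}
where $C_0$ does not depend on $N$.

Now condition on $\xi^{(k-1)}$, and apply \eqref{loc} to $f_{k+N-1}$ as a function of $x_k,\dots,x_{k+N-1}$. Taking expectations and using the first part of \eqref{mark}, we get
$$\tau_k\leq C_N\sum_{j=k}^{k+N-2}I_j+C_0N^{-3/2}\sum_{j=k}^{k+N-1}h_j.$$
Hence $\tau(f)\leq NC_NI(f)+C_0N^{-1/2}\Ent f$, and we take $N$ large.
\end{proof}

\section{Logarithmic Sobolev inequalities for Markov processes}\label{s5}

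We first convert the additive errors allowed by $a_N$ and $\kappa_\infty$ into total variation terms.

\begin{lemma}\label{tight}
Let $\varphi\in\cC_+$ be a probability density with respect to $\mu$.

(a) If $\mu$ satisfies $LSI(\alpha')$ and $LSI(a,D)$, and $0<a'<a$, then
$$\Ent_\mu\varphi\leq\frac1{2a'}\int\frac{|\nabla\varphi|^2}\varphi\,d\mu+C\|\varphi-1\|_{L^1(\mu)}^2,$$
where $C$ depends only on $\alpha',a,a',D$.

(b) If $\mu=p_x$ and $\kappa'>\kappa_\infty$, then
$$\Bigl|\int\varphi\,\sigma(x,\cdot)\,d\mu\Bigr|^2\leq2\kappa'\Ent_\mu\varphi+C\|\varphi-1\|_{L^1(\mu)}^2,$$
where $C$ is independent of $x$ and $\varphi$.
\end{lemma}

\begin{proof}
(a) If $\|g\|_2=1$, then Jensen's inequality gives $\Ent_\mu g^2\geq-2\log\|g\|_1$. So for $M>0$, either $\Ent_\mu g^2\geq M$ or $\|g\|_1^2\geq e^{-M}$. By homogeneity, every bounded $g$ satisfies
\begin{equation}\label{super}
\|g\|_2^2\leq M^{-1}\Ent_\mu g^2+e^M\|g\|_1^2.
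\end{equation}
Take $g=\sqrt\varphi-\int\sqrt\varphi\,d\mu$, so that $\|g\|_1\leq2\|\sqrt\varphi-1\|_1\leq2\|\varphi-1\|_1$. Rothaus's lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_\mu\varphi\leq\Ent_\mu g^2+2\|g\|_2^2$. With $I=\int|\nabla\varphi|^2/\varphi\,d\mu$, we deduce
$$
\Ent_\mu\varphi\leq\frac I{2a}+(D+2)\|g\|_2^2\leq\frac I{2a}+(D+2)\Bigl(\frac I{2\alpha'M}+4e^M\|\varphi-1\|_1^2\Bigr).
$$
Now take $M$ large.

(b) Write $H=\Ent_\mu\varphi$, and fix $\kappa''\in(\kappa_\infty,\kappa')$. There exists $b$ such that $\log\Lambda(s)\leq\kappa''|s|^2/2+b$ for all $s$. So Lemma \ref{elem}(a) gives the result when $H$ exceeds a constant $H_0$. When $H\leq H_0$, write $\varphi-1=(\varphi\wedge K-1)+(\varphi-K)_+$, and recall that $\sigma$ has mean zero. By \eqref{split}, \eqref{sq} and Lemma \ref{elem}(b),
$$
\Bigl|\int\varphi\sigma\,d\mu\Bigr|\leq M\|\varphi-1\|_1+\omega(M)\sqrt{2KH}+\Bigl(\frac{4\kappa m(H_0+1)H}{\log K-1}\Bigr)^{1/2}.
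$$
Choose $K$ and then $M$ so that the last two terms total at most $\sqrt{\kappa'H}$, and take squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $P^{(1)}=p_x$ shows that (a) implies (b), and clearly (b) implies (c). We prove that (c) implies (a) in three steps.

\smallskip
{\sl Step 1: a bound for the entropy.} Choose $0<a'<a_N$, $\kappa'>\kappa_\infty$ and $\delta>0$ such that $\vartheta:=(1+\delta)\kappa'/a'<N$. For $k\geq0$, condition on $\xi^{(k)}$ and apply Lemma \ref{tight}(a) to $f_{k+N}/f_k$ under $P^{(N)}_{\xi_k}$. Since $\E[f_{j-1}\mid\xi^{(k)}]=f_k$ for $j>k$, the triangle and Cauchy--Schwarz inequalities give
$$\E\Bigl[f_k^{-1}\,\E\bigl[|f_{k+N}-f_k|\bigm|\xi^{(k)}\bigr]^2\Bigr]\leq N\sum_{j=k+1}^{k+N}\tau_j.$$
Consequently
$$\sum_{j=k+1}^{k+N}h_j\leq\frac1{2a'}\sum_{j=k+1}^{k+N}e_{j,k+N}+C\sum_{j=k+1}^{k+N}\tau_j.$$
For $j<k+N$ we have $e_{j,k+N}\leq I_j$ by \eqref{mark}. For $j=k+N$, we combine \eqref{der} with Lemma \ref{tight}(b) to get
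$$e_{j,j}\leq(1+\delta^{-1})I_j+(1+\delta)(2\kappa'h_{j+1}+C\tau_{j+1}).$$
Thus
$$\sum_{j=k+1}^{k+N}h_j\leq\vartheta h_{k+N+1}+C\sum_{j=k+1}^{k+N+1}(I_j+\tau_j).$$
We sum this over $k\geq0$. On the left, $h_j$ has coefficient $\min\{j,N\}$. On the right, it has coefficient $\vartheta<N$ if $j>N$, and $0$ otherwise. Hence there exists $A$, independent of $n$, $x$ and $f$, such that
\begin{equation}\label{key}
\Ent f\leq A\bigl(I(f)+\tau(f)\bigr).
\end{equation}

\smallskip
{\sl Step 2: contraction at large distances.} Since $\tau(f)\leq4n\E_xf$, \eqref{key} is a defective logarithmic Sobolev inequality, to which we apply Herbst's argument. Let $F\in\cC$ be $1$-Lipschitz on $\R^{mn}$ with $\E_xF=0$, and put $\psi(t)=\log\E_xe^{tF}$. The choice $f=e^{tF}$ gives $(\psi(t)/t)'\leq A+4An/t^2$ for $t>0$. For $0<t\leq1$ we have $\psi(t)/t\leq1/(2\alpha_n)$, by $LSI(\alpha_n)$. So
$$\psi(t)\leq At^2+D_nt\qquad(t>0),\qquad\text{where }D_n=4An+1/(2\alpha_n).$$
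Now $\Ent(P_y^{(n)}\mid P_x^{(n)})=\Ent(p_y\mid p_x)\leq\kappa|x-y|^2/2$. By the entropy inequality, $t\E_yF\leq\kappa|x-y|^2/2+\psi(t)$. Optimizing over $t$, we obtain
$$\E_yF-\E_xF\leq B|x-y|+D_n,\qquad B=\sqrt{2A\kappa}.$$

Put $w_k=W_1(p_x^k,p_y^k)$. We apply the last inequality to $F=g_k(x_k)$ and to $F=n^{-1/2}\sum_{k\leq n}g_k(x_k)$, where the $g_k\in\cC$ are $1$-Lipschitz. By duality,
$$w_k\leq B|x-y|+D_n\quad(1\leq k\leq n),\qquad\sum_{k=1}^nw_k\leq\sqrt n\,(B|x-y|+D_n).$$
The first bound holds for all pairs of starting points. Using it at time $n+1-k$, and integrating against an optimal coupling of $p_x^k$ and $p_y^k$, we get $w_{n+1}\leq Bw_k+D_n$. Averaging over $1\leq k\leq n$ gives
$$w_{n+1}\leq B^2n^{-1/2}|x-y|+(B+1)D_n.$$
For $n>B^4$, this is condition (b) of Theorem \ref{T2}. So \eqref{mix} holds by Proposition \ref{W1}.

\smallskip
{\sl Step 3: removal of the defect.} We can now use Proposition \ref{TV} with $\varepsilon=1/(2A)$ in \eqref{key}. This yields $\Ent f\leq CI(f)$ under $P_x^{(n)}$, with $C$ independent of $n$ and $x$.

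For a general initial law satisfying $LSI(\alpha)$, conditioning on $\xi_1$ gives $\sum_{k\geq2}h_k\leq CI(f)$. Also $2\alpha h_1\leq e_{1,1}\leq2I_1+4\kappa h_2$ by \eqref{ejk}. This proves (a).

\smallskip
It remains to prove \eqref{PL} under (iii). Denote its right side by $\gamma_N$, and write $U=U_N$. Summing (iii) shows that $\|\Hess U\|\leq\varepsilon U+NC_\varepsilon$. Fix $x_0$. For a compactly supported $C^1$ function $g$ with $\E_{x_0}g^2=1$, we make the classical ground state substitution $v=ge^{-U/2}$. With integrals taken against Lebesgue measure on $\R^{mN}$,
\begin{equation}\label{gs}
\begin{gathered}
\Ent g^2=\int v^2\log v^2+\int Uv^2,\\
4\E_{x_0}|\nabla g|^2=\int|2\nabla v+v\nabla U|^2=4\int|\nabla v|^2+\int(|\nabla U|^2-2\Delta U)v^2.
\end{gathered}
\end{equation}

Let $0<a<a'<\gamma_N$. Then $|\nabla U|^2\geq2a'U-C$ and $\Delta U\leq(a'-a)U+C$. So $2aU\leq|\nabla U|^2-2\Delta U+C$, uniformly in $x_0$. The Euclidean logarithmic Sobolev inequality \cite[Section 6.2]{BGL} gives $\int v^2\log v^2\leq(2/a)\int|\nabla v|^2+C$. Together with \eqref{gs}, these bounds prove $LSI(a,D)$ with $D$ independent of $x_0$. Hence $a_N\geq\gamma_N$.

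Conversely, suppose that every $P_{x_0}^{(N)}$ satisfies $LSI(a,D)$, where $a>\gamma_N$. Choose points $(x_0,z)$ at which $r=U\to\infty$ and $|\nabla U|^2/(2r)\to\gamma_N$. Fix $\varepsilon>0$, and put $\delta=(\varepsilon r)^{-1/2}$. Let $S$ be the maximum of $|U(x_0,\cdot)-r|$ on the ball of radius $\delta$ about $z$. For large $r$, Taylor's formula gives
$$S\leq\delta\sqrt{2ar}+\tfrac12\delta^2\bigl(\varepsilon(r+S)+NC_\varepsilon\bigr).$$
So $S$ stays bounded as $r\to\infty$. It follows that $|\nabla U|\leq\sqrt r\,(\sqrt{2\gamma_N}+\sqrt\varepsilon+o(1))$ on this ball.

Take $v=\delta^{-mN/2}v_0((\cdot-z)/\delta)$, where $v_0$ is a fixed smooth function supported in the unit ball with $\int v_0^2=1$. By \eqref{gs},
$$\Ent g^2\geq r-O(1),\qquad\bigl(4\E_{x_0}|\nabla g|^2\bigr)^{1/2}\leq\sqrt r\,\bigl(\sqrt{2\gamma_N}+c\sqrt\varepsilon+o(1)\bigr),$$
where $c=1+2(\int|\nabla v_0|^2)^{1/2}$. Now $LSI(a,D)$ forces $\sqrt{2a}\leq\sqrt{2\gamma_N}+c\sqrt\varepsilon$, which is false for small $\varepsilon$. Hence $a_N\leq\gamma_N$.
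\end{proof}

Applied directly to $P^{(n)}$, the Holley--Stroock perturbation lemma loses a factor exponential in $n$. Theorem \ref{main} avoids this loss.

\begin{corollary}\label{pert}
Suppose that $p$ satisfies (i), (ii) and property (a) of Theorem \ref{main}. Let $w\in\cC$ on $\R^{2m}$, and let $\tilde p_x$ be the probability measure proportional to $e^{-w(x,\cdot)}p_x$. Then $\tilde p$ also satisfies (i), (ii) and (a), with other constants.
\end{corollary}

\begin{proof}
The normalizing factor belongs to $\cC_+$ as a function of $x$, so we may absorb it into $w$. The Holley--Stroock lemma \cite[Section 5.1]{BGL} gives (i) for $\tilde p$. Under $\tilde p_x$, the function $\sigma+\partial w/\partial x$ has mean zero and a square-exponential moment bounded uniformly in $x$. This gives (ii).

We have $\tilde P_x^{(N)}=e^{-W}P_x^{(N)}$, where $W$ and $\nabla W$ are bounded by a constant depending on $N$. If $\int g^2d\tilde P_x^{(N)}=1$, then $LSI(\beta)$ for $P_x^{(N)}$, applied to $g^2e^{-W}$, gives
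$$\Ent_{\tilde P_x^{(N)}}g^2\leq\frac4\beta\int|\nabla g|^2d\tilde P_x^{(N)}+\frac{\|\nabla W\|_\infty^2}\beta+\|W\|_\infty.$$
So $\tilde a_N\geq\beta/2$ for all $N$, which is condition (b).
\end{proof}

\section{Transportation inequalities}\label{s6}

We use two known results about a Markov kernel $\Pi$ on a Euclidean space, with a continuous transition density. The first is Kuwada's duality \cite{Ku}: if $|\nabla\Pi F|^2\leq\theta^2\,\Pi|\nabla F|^2$ for all bounded Lipschitz $F$, then $W_2(\Pi_z,\Pi_{z'})\leq\theta|z-z'|$. The second is \cite[Theorem 2.5]{DGW}; see also \cite[Theorem 1.2]{BB}. Suppose that this contraction holds with $\theta<1$, and that every $\Pi_z$ satisfies $T_2(\alpha')$. Then the joint laws of the chain, started at any point, satisfy $T_2$ with a constant depending only on $\alpha'$ and $\theta$.

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (c) implies (b), while (d) implies (a) through the Poincar\'e inequality. By Proposition \ref{W1}, it remains to deduce (c) and (d) from \eqref{mix}.

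We begin with a Poincar\'e inequality. Let $g\in\cC$ on $\R^{mn}$, and put
$$g_k=\E_x[g\mid\xi^{(k)}],\qquad v_k=\E_x(g_k-g_{k-1})^2,\qquad\tau_k^\circ=\E_x\Bigl(\int|g_k-g_{k-1}|\,dp_{\xi_{k-1}}\Bigr)^2.$$
Take $f=1+tg$ in Proposition \ref{TV} and in \eqref{mark}, and let $t\to0$. This gives
$$\sum_k\tau_k^\circ\leq C_\varepsilon\|\nabla g\|_2^2+\varepsilon\Var g,\qquad\|\partial_kg_k\|_2^2\leq2\|\partial_kg\|_2^2+2\kappa v_{k+1}.$$
By \eqref{super} and (i), we also have $v_k\leq2(\alpha M)^{-1}\|\partial_kg_k\|_2^2+e^M\tau_k^\circ$. We choose $M=8\kappa/\alpha$ and $\varepsilon=e^{-M}/4$, and sum over $k$. Since $\sum v_k=\Var g$, we get $\Var g\leq C\|\nabla g\|_2^2+\frac34\Var g$. So
\begin{equation}\label{PI}
\Var g\leq C_1\|\nabla g\|_2^2,
\end{equation}
with $C_1$ independent of $n$ and $x$.

Next let $F\in\cC$ on $\R^{mN}$, with $N\geq4$ even, and put $Y=\E_x[F\mid\xi_1]-\E_xF$. Then $\nabla_x\E_xF=-\E_x[\sigma(x,\xi_1)Y]$. We linearize \eqref{loc} in the same way and use \eqref{split}, obtaining
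$$|\nabla_x\E_xF|\leq M\sqrt{C_N}\,\|\nabla'F\|_2+\bigl(M\sqrt{C_0}\,N^{-3/4}+\omega(M)\bigr)\sqrt{\Var F}.$$
Insert \eqref{PI}, and choose $M$ and then $N$ large. For some $K\geq1$, this gives
\begin{equation}\label{aniso}
|\nabla_x\E_xF|^2\leq\tfrac14\,\E_x\bigl[K|\nabla'F|^2+|\partial_NF|^2\bigr].
\end{equation}
By mollification, \eqref{aniso} extends to bounded Lipschitz $F$.

Give $\R^{mN}$ the Euclidean norm $|z|_*^2=K^{-1}\sum_{j<N}|z_j|^2+|z_N|^2$. Successive blocks of $N$ variables form a Markov chain with kernel $\Pi_z=P^{(N)}_{z_N}$. For this norm, \eqref{aniso} is Kuwada's hypothesis with $\theta=1/2$. Also each $\Pi_z$ satisfies $T_2(\alpha_N)$, since $|z|_*\leq|z|$. So the laws $P_x^{(kN)}$ satisfy $T_2$ uniformly in $k$ and $x$. Returning to the original norm costs a factor $K$, and marginals inherit $T_2$. This proves (d).

Finally, take $z$ and $z'$ that differ only in the last variable. The contraction of $\Pi$ gives $W_2(p_x^N,p_y^N)\leq|x-y|/2$. Also $W_2(p_x,p_y)\leq\sqrt{\kappa/\alpha}\,|x-y|$ by (i) and Lemma \ref{har}. Iterating these two bounds proves (c).
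\end{proof}

\section{Autoregressive processes and diffusions}\label{s7}

Let $Z_k$ be independent standard Gaussian vectors in $\R^m$, and consider
\begin{equation}\label{ar}
\xi_{k+1}=\Theta(\xi_k)+Z_{k+1},
\end{equation}
where $\Theta$ is $C^2$ with bounded first and second derivatives. Here $u(x,y)=\frac12|y-\Theta(x)|^2+\frac m2\log2\pi$. So (i) and (ii) hold with $\alpha=1$ and $\kappa=\sup\|D\Theta\|^2$. Hypothesis (iii) holds because $\|\Hess u\|\leq C(1+|y-\Theta(x)|)$. With $y_k=x_k-\Theta(x_{k-1})$ and $y_{N+1}=0$, we have
\begin{equation}\label{gradU}
2U_N=|y|^2+mN\log2\pi,\qquad\partial_kU_N=y_k-D\Theta(x_k)^Ty_{k+1}.
\end{equation}
In \cite[Section 4]{BB}, a constant independent of $n$ is obtained when $\Theta$ is a strict contraction, or is linear with spectral radius less than $1$. The latter condition is needed only at infinity.

\begin{proposition}\label{AR}
Suppose that $D\Theta(x)\to A$ as $|x|\to\infty$, where the matrix $A$ has spectral radius less than $1$. Then the process \eqref{ar} has property (a) of Theorem \ref{main}.
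\end{proposition}

\begin{proof}
Put $B=\sum_{j\geq0}\|A^j\|$ and $L=\sup\|D\Theta-A\|$. Fix $N$. By \eqref{PL} and \eqref{gradU}, there is a sequence of points $(x_0,\dots,x_N)$ along which $|y|\to\infty$ and $|\nabla U_N|^2/|y|^2\to a_N$. Passing to a subsequence, we may assume that $y/|y|\to\hat y$, and that each $x_k$ either converges or tends to infinity. Then $D\Theta(x_k)\to A_k$, with $A_k=A$ in the second case. Hence $a_N=|g|^2$, where $g_k=\hat y_k-A_k^T\hat y_{k+1}$.

Let $t$ be the first index for which $x_t$ converges, with $t=N$ if there is none. Suppose that $t<N$. Since $\Theta(x)=Ax+o(|x|)$, the limits $\hat x_k=\lim x_k/|y|$ exist for $k\geq t$. They satisfy $\hat x_t=0$ and $\hat x_k=A\hat x_{k-1}+\hat y_k$ for $k>t$. For each such $k$, either $A_k=A$ or $\hat x_k=0$. Therefore
$$\sum_{k>t}\langle g_k,\hat x_k\rangle=\sum_{k>t}\langle\hat y_k,\hat x_k-A\hat x_{k-1}\rangle=\sum_{k>t}|\hat y_k|^2.$$
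Young's convolution inequality gives $\sum_{k>t}|\hat x_k|^2\leq B^2\sum_{k>t}|\hat y_k|^2$. So $(\sum_{k>t}|\hat y_k|^2)^{1/2}\leq B|g|$, and this bound is trivial when $t=N$.

Finally, $\hat y_k-A^T\hat y_{k+1}=g_k+(A_k-A)^T\hat y_{k+1}$, and the last term vanishes for $k<t$. Young's inequality now gives $1=|\hat y|\leq B(1+LB)|g|$. Thus $a_N\geq B^{-2}(1+LB)^{-2}$ for all $N$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{two}
Let $m=1$, and let $\Theta$ be even and compactly supported, with a positive maximum attained exactly at $\pm1$. Then Proposition \ref{AR} applies. Condition on $\xi_{k+1}=z$ and on a value of $\xi_{k-1}$ outside the support of $\Theta$. The density of $\xi_k$ is then proportional to $\exp(z\Theta(x)-\Theta(x)^2/2-x^2/2)$, and its law tends to $(\delta_{-1}+\delta_1)/2$ as $z\to+\infty$. So the two-sided conditional laws satisfy no uniform Poincar\'e inequality.
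\end{remark}

\begin{example}\label{sin}
Let $m=1$ and $\Theta(x)=L\sin x$, with $L>0$. The variance of $\xi_n$ is at most $1+L^2$. By Theorem \ref{T2}, the laws $P_x^{(n)}$ satisfy $T_2(\beta)$ with $\beta$ independent of $n$ and $x$, for every $L$.

Let $S$ be the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere. When all the $x_k$ lie in $2\pi\mathbb Z$, we have $y_k=x_k$, and \eqref{gradU} gives $\nabla U_n=(\mathrm{Id}-LS^T)y$. Lattice directions are dense in the sphere, so \eqref{PL} gives $\alpha_n\leq a_n\leq\|(\mathrm{Id}-LS)^{-1}\|^{-2}$. Theorem \ref{gen} gives the reverse inequality. Hence
$$\alpha_n=\|(\mathrm{Id}-LS)^{-1}\|^{-2}\leq\Bigl(\sum_{k=0}^{n-1}L^{2k}\Bigr)^{-1}.$$
So the logarithmic Sobolev inequality holds uniformly if and only if $L<1$. For $L>1$ its constant decays exponentially, although the chain satisfies Doeblin's condition and a uniform transportation inequality. That $T_2$ does not imply $LSI$ for a single measure was first shown by Cattiaux and Guillin \cite{CG}.
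\end{example}

\begin{example}\label{diff}
Let $dX_t=b(X_t)\,dt+\sqrt{2T}\,dB_t$ in $\R^m$, where $T>0$ and $b$ is smooth. Suppose that, for some positive constants $K,C,c$,
$$\langle b(x)-b(y),x-y\rangle\leq\min\{K|x-y|^2,\ C-c|x-y|^2\}\qquad(x,y\in\R^m).$$
The process $\xi_k=X_k$ has a smooth positive transition density. The first bound is a lower curvature bound. It implies (i), and also the reverse inequality $|\nabla pf(x)|^2\leq2\kappa\,pf(x)\Ent_{p_x}f$ for some $\kappa$; see \cite[Section 2.3]{Wa}.

To verify (ii), take $f=\chi e^{\langle s,\sigma(x,\cdot)\rangle}$, where $\chi$ is a smooth cut-off with values in $[0,1]$. Let $q=fp_x/pf(x)$ and $H=\Ent(q\mid p_x)$. Then
$$\log pf(x)\leq\Bigl\langle s,\int\sigma\,dq\Bigr\rangle-H\leq|s|\sqrt{2\kappa H}-H\leq\kappa|s|^2/2,$$
and we let $\chi$ increase to $1$.

Two solutions driven by the same Brownian motion satisfy $|X_1-X_1'|\leq e^{-c}|x-y|+\sqrt{C/c}$. This gives condition (b) of Theorem \ref{T2}. Hence the exponential contraction (c) in $W_2$ and the transportation inequality (d) hold at every temperature $T$.
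\end{example}

\end{document}
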